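\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ang}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that dominoes tile a common figure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Lim recently showed that, for any finite family of arithmetic progressions in $\ZZ^2$, some finite non-empty set can be tiled by translates of each one of them. We give a shorter, self-contained proof. The hypergraph matching and polynomial decomposition theorems in their argument are replaced by an elementary rounding of a real solution to the underlying divisibility conditions.
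\end{abstract}

\section{Introduction}

A set $B\subset\ZZ^2$ is \emph{tileable} by a set $D$ if it is a disjoint union of translates of $D$. By a \emph{domino} we mean any two points of $\ZZ^2$, adjacent or not. Sagdeev~\cite{MO} posed the following question in 2022.

\begin{prob}
Does every finite family of dominoes admit a finite non-empty set that is tileable by each of its members?
\end{prob}

Even small families are hard to handle directly. For the five dominoes with differences $(1,0)$, $(0,1)$, $(1,\pm1)$ and $(2,0)$, Tikhomirov found a solution by computer search, and it has 416 cells (see \cite[Section~1]{KL}). Keevash and Lim~\cite{KL} settled the problem. In place of a domino, their theorem allows any \emph{arithmetic progression} (AP) $\{a,a+v,\ldots,a+(m-1)v\}$ with $v\neq0$ and $m\geq2$.

\begin{thm}[Keevash--Lim] \label{thm:main}
For any APs $D_1,\ldots,D_k$ in $\ZZ^2$, some finite non-empty set $B\subset\ZZ^2$ is tileable by each of $D_1,\ldots,D_k$.
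\end{thm}

Their proof deletes points from a large polygon whose boundary is generated by a Markov chain. Most lines are repaired by an almost-perfect matching in a weighted hypergraph, obtained from a theorem of Ehard, Glock and Joos~\cite{EGJ}. The other lines are treated by absorption. This rests on two polynomial decomposition results from a companion paper~\cite{KL2}, the main one proved using signed distributions built from Legendre polynomials.

We give a proof that needs none of these tools. The only results it quotes are McDiarmid's inequality and Weyl's equidistribution theorem.

We keep the outer framework of \cite{KL}, namely deleting points from a polygon with random boundary, and solving a divisibility problem before the tiling problem. Lemma~\ref{lem:translates} is a version of their lemma on good translates, and the two gadgets in Section~\ref{sec:holes} are the cube and corner gadgets of \cite[Section~7]{KL}. The new parts are the solution of the divisibility problem in Sections~\ref{sec:div} and~\ref{sec:sort}, a boundary designed for it, and the use of the gadgets in many short steps.

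\subsection*{Statement on AI use}
This paper, including the proof, was written by an AI model.

\section{Overview of the proof}

An AP of length $m$ and difference $cv$, with $c$ a positive integer, tiles $\{0,v,\ldots,(d-1)v\}$ whenever $cm\mid d$. So, as in \cite{KL}, it suffices to treat
\[
D_i=\{0,v_i,\ldots,(d-1)v_i\}\qquad(i\in[k]),
\]
where $k,d\geq2$ and the $v_i$ are primitive and pairwise non-parallel.

An \emph{$i$-line} is a set $p+\ZZ v_i\subset\ZZ^2$, ordered in the direction of $v_i$, and a \emph{line} is an $i$-line for some $i$. Extend $v_i$ to a basis $v_i,w_i$ of $\ZZ^2$. We say that the $i$-line through $sv_i+tw_i$ has \emph{index} $t$, and that on this line the point has \emph{residue} $s$ modulo $d$.

A \emph{polynomial} is an element of $\RR[x_1^{\pm1},x_2^{\pm1}]$, and a finite multiset $G$ of lattice points is identified with $\sum_{p\in G}x^p$. This encoding of sums along lines comes from discrete tomography~\cite{HT}. Reducing modulo $x^{dv_i}-1$ shows that
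\begin{equation} \label{eq:div}
D_i\mid f\iff\text{on each $i$-line, the coefficients of $f$ have the same sum over all $d$ residues.}
\end{equation}
Put $\Pi=D_1\cdots D_k$. Our set will be $B=P\setminus H$, where $P$ is a large set and $H$ is a set of \emph{holes}. Necessarily $H\equiv P$ modulo each $D_i$. There are five steps.

\begin{enumerate}
\item \textbf{Random polygon.} We let $P$ be a slightly perturbed polygon of diameter $\Theta(n)$. It is already tileable along the lines that only graze it. Every other line meets it in an interval with random ends.

\item \textbf{A real solution.} Subtracting from $P$ a local average of $P$ gives a real polynomial congruent to $P$ modulo $\Pi$. It lies near the boundary and nearly cancels on every short stretch of it. An algebraic identity moves it into the interior.

\item \textbf{Rounding.} We round this solution one stretch at a time. The result is a sparse multiset $A$ and integer polynomials $F_i$, small on every $i$-line, with $P\equiv A+(\Pi/D_i)F_i\pmod{D_i}$.

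\item \textbf{Sorting.} From these we form a multiset of \emph{tokens} congruent to $P$ modulo each $D_i$. On each line, the tokens would be correct holes if they came in the right order. We give each token a target on each of its $k$ lines.

\item \textbf{Making holes.} Gadgets replace each token by one hole at each of its $k$ targets, together with harmless holes on auxiliary lines.
\end{enumerate}

\subsection{Why rounding is enough}

The gadgets of \cite{KL} reserve whole lines, so they can only move $o(n)$ holes. The matching and decomposition theorems are needed there to keep the number of holes to be moved this low. We move tokens in short steps, so an auxiliary line is occupied only locally and can be used again elsewhere. We can then afford more than $n$ tokens, provided that few of them travel far.

Now $(\Pi/D_i)F_i$ vanishes modulo $D_j$ for $j\neq i$, so its pieces can be slid in direction $v_i$ for free. We slide them to well-separated sites and sort them there. Essentially only $A$ has to travel, and crude bounds on the $F_i$ suffice. The rounding passes its error from each stretch to the next, an idea borrowed from sigma-delta quantization (see \cite{DD}). Real solutions are also rounded in \cite{KL2}, by a different, randomised method.

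\subsection{Organisation of the paper and notation}

Step 1 occupies Section~\ref{sec:polygon}, Steps 2 and 3 occupy Section~\ref{sec:div}, and Steps 4 and 5 occupy Sections~\ref{sec:sort} and~\ref{sec:holes}.

The integer $n$ tends to infinity. Implicit constants depend only on $d,v_1,\ldots,v_k$, and all estimates are uniform in the remaining variables. We write $\tO(m)$ for $m(\log n)^{O(1)}$. Distances are Euclidean. The \emph{size} $|f|$ of a polynomial is the sum of the absolute values of its coefficients. Set
\[
Q=d\prod_{i<j}|\det(v_i,v_j)|,\qquad L=\lceil\log^2n\rceil,\qquad M=\lceil n^{1/10}\rceil,\qquad R=M^2,\qquad S=M^4.
\]
The \emph{coset sums} of a polynomial are the sums of its coefficients over the $Q^2$ cosets of $Q\ZZ^2$.

\section{A randomly perturbed polygon} \label{sec:polygon}

In this section we carry out Step 1. It is the only place where we use the following two classical results.

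\begin{thm}[McDiarmid~\cite{McD}] \label{thm:mcd}
Suppose that $Z$ is a function of $m$ independent random variables, and that changing one of them changes $Z$ by at most $b$. Then $\PP(|Z-\EE Z|\geq t)\leq2\exp(-2t^2/(mb^2))$ for $t>0$.
\end{thm}

\begin{thm}[Weyl~\cite{Weyl}] \label{thm:weyl}
Let $\Psi$ be a Riemann integrable function of period $1$ and mean zero, and let $\theta$ be irrational. Then $\sum_{j=1}^m\Psi(y+j\theta)=o(m)$ as $m\to\infty$, uniformly in $y$.
\end{thm}

The uniformity comes with the usual proof, which sums a geometric series for each exponential and then sandwiches $\Psi$ between trigonometric polynomials.

\subsection{The construction}

Let $K$ be a regular $2N$-gon with centre $0$ and inradius $1$, rotated so that all sides have irrational slope. It is the unit ball of the norm $\norm p=\max_\nu\ang{\nu,p}$, where $\nu$ runs over the outer unit normals of the sides. The two supporting lines parallel to $v_j$ touch $K$ at two vertices, the \emph{$j$-tips}. As we go round $K$, the sign of $\ang{\nu,v_j}$ changes only at the $j$-tips.

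The two normals at a $j$-tip are within an angle $\pi/N$ of being perpendicular to $v_j$. Hence we can fix $N$ so large that
\begin{equation} \label{eq:tip}
|\ang{\nu,v_i}|\geq8d\,|\ang{\nu',v_j}|\qquad\text{whenever $i\neq j$ and $\nu,\nu'$ are normals at a $j$-tip.}
\end{equation}
In particular, the $2k$ tips are distinct. Cut off each $j$-tip by a closed half-plane with boundary parallel to $v_j$, so that the pieces cut from $K$ are disjoint triangles containing no other vertex. The $j$-lines that lie in these half-planes after scaling by $n$ are the \emph{cap lines}. The vertices and the cuts divide $\partial K$ into closed segments, called \emph{arcs}. The two arcs at each tip are \emph{cap arcs}.

Put $V=\max_i|v_i|$ and $\beta=\min_{\nu,i}|\ang{\nu,v_i}|>0$. We make the following independent random choices.
\begin{itemize}
\item For each $q\in\ZZ^2$, choose $\eta_q$ uniformly from $[0,dV]$.
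\item For each cap $j$-line, choose one of its $d$ tilings by $D_j$ uniformly.
\end{itemize}
Let $h(p)$ be the average of $\eta_q$ over $q\in p+\{-r,\ldots,r\}^2$. We fix $r$ so large that, for every outcome, $|h(p)-h(p')|\leq\beta/8$ whenever $|p-p'|\leq2dV$. If $p$ is on a cap line, let $p^*$ be the first point of its tile, and otherwise let $p^*=p$. Define
\[
P=\{p\in\ZZ^2:\norm{p^*}\leq n+h(p^*)\}.
\]
A point on two cap lines is at distance $\Omega(n)$ from $nK$, so it lies outside $P$ whichever tile is used. The set $P$ agrees with $nK\cap\ZZ^2$ except within distance $O(1)$ of $\partial(nK)$, and its intersection with each cap $j$-line is tileable by $D_j$.

\subsection{Open points}

\begin{defn}
A point $p$ is \emph{deep} if $\norm p\leq n-\sqrt n$, and a line is \emph{deep} if it contains a deep point. A deep point $p$ on an $i$-line $\ell$ is \emph{$i$-open} if $P\cap\ell$ has a tiling by $D_i$ in which $p$ is the first point of a tile.
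\end{defn}

Note that every line which is not deep is a cap line.

\begin{lem} \label{lem:line}
Let $p$ be a deep point on an $i$-line $\ell$. Then $P\cap\ell$ is an interval of $\ell$. Moreover, there is an event $\cE(p,i)$ of probability $\Omega(1)$ on which $p$ is $i$-open. If $\ell$ is a cap line, this event depends only on the tiling of $\ell$. Otherwise, it depends only on the $\eta_q$ with $q$ within distance $O(1)$ of the two points where $p+\RR v_i$ crosses $\partial(nK)$.
\end{lem}

\begin{proof}
Walk along $\ell$ from $p$ in either direction, and let $q,q'$ be successive points within distance $O(1)$ of $\partial(nK)$. Along $\ell$ the norm is convex and piecewise linear, with slopes of the form $\pm\ang{\nu,v_i}$. Since $\norm q>\norm p$, we get $\gamma:=\norm{q'}-\norm q\geq\beta$.

Thus $\norm\cdot-h$ increases from $q$ to $q'$, so the points of $\ell$ where it is at most $n$ form an interval. If $\ell$ is a cap line, then $P\cap\ell$ is the union of the tiles starting in this interval, and we let $\cE(p,i)$ be the event that $p$ starts a tile.

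Suppose that $\ell$ is not a cap line. Then $\norm{q^*}$ and $\norm{(q')^*}$ are within $\gamma/8$ of $\norm q$ and $\norm{q'}$ respectively. This is trivial unless $q$ or $q'$ is on a cap $j$-line. In that case $j\neq i$, and near $q$ the norm is given by the two normals at a $j$-tip, so it follows from \eqref{eq:tip}. Hence $\norm\cdot-h$ is larger at $(q')^*$ than at $q^*$, and $P\cap\ell$ is again an interval.

The quantity $y=\frac12(\norm q+\norm{q'})-n$ changes by at most $dV$ when $q$ advances by $d$ steps. So we can choose $q$ with any prescribed residue and with $y\in[0,dV]$. With probability $\Omega(1)$, all the variables $\eta$ in a large bounded neighbourhood of $q$ are within $\beta/8$ of $y$. Then $q\in P$ and $q'\notin P$, whatever the tilings are, since
\[
\norm{q^*}\leq n+y-3\gamma/8\qquad\text{and}\qquad\norm{(q')^*}\geq n+y+3\gamma/8.
\]
The two ends of $\ell$ involve disjoint sets of variables. Let $\cE(p,i)$ be the event which forces in this way the first point of $P\cap\ell$ to have the residue of $p$, and the last to have that of $p-v_i$.
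\end{proof}

\begin{lem}[Many good translates] \label{lem:translates}
There are constants $C,\delta>0$ such that the following holds with probability $1-o(1)$. Let $i\in[k]$. For each $j\neq i$, let $Z_j$ be a set of at most $d^k$ points whose $j$-lines are pairwise at distance at least $C$. Suppose that all the sets $Z_j+sdv_i$ with $0\leq s<R$ consist of deep points and lie in one disc of radius $n^{1/4}$. Then for at least $\delta R$ of these integers $s$, every point of $Z_j+sdv_i$ is $j$-open for every $j\neq i$.
\end{lem}

\begin{proof}
Fix $i$ and the sets $Z_j$. For a given $s$, consider the events $\cE(p+sdv_i,j)$ with $j\neq i$ and $p\in Z_j$. Two of the lines concerned are either parallel and at least $C$ apart, or non-parallel and $\Omega(\sqrt n)$ apart where they cross $\partial(nK)$. For large $C$ the events are therefore independent, and they all hold with probability at least $2\delta$, for some constant $\delta>0$.

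The number of $s$ for which they all hold is a function of $O(R)$ random choices. Each choice affects $O(1)$ values of $s$, because $v_i$ is not parallel to $v_j$. By Theorem~\ref{thm:mcd}, this number is below $\delta R$ with probability $e^{-\Omega(R)}$. Now take a union bound over the $n^{O(1)}$ possibilities for the sets $Z_j$.
\end{proof}

\subsection{Cancellation along the boundary}

The polynomial $\mu=d^{-2k}\Pi(x)\Pi(x^{-1})$ is divisible by $\Pi$, and its coefficients $\mu_q$ form a probability distribution with mean zero. Set
\[
g=(1-\mu)P.
\]
Then $g\equiv P\pmod\Pi$. The coefficients of $g$ lie in $[-1,1]$ and vanish outside a fixed $O(1)$-neighbourhood of $\partial(nK)$. Assign each point of this neighbourhood to an arc $I$ for which $nI$ is at distance $O(1)$. Do this deterministically, and so that the two cap arcs at a tip receive exactly the points on the cap lines of that tip. This splits $g$ as $\sum_Ig_I$.

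\begin{lem} \label{lem:cancel}
With probability $1-o(1)$, the restriction of any $g_I$ to any $L$ consecutive columns of $\ZZ^2$ has coset sums $o(L)$.
\end{lem}

\begin{proof}
Let $\nu$ be the normal of $I$. We may ignore $O(1)$ columns at each end of $nI$. Near the rest of $nI$, since all $h(p)$ have the same law, we have $\PP(p\in P)=\varphi(\ang{\nu,p}-n)$. Here $\varphi(y)=\PP(y\leq h(0))$, except that for a cap arc at a $j$-tip we average this over the $d$ arguments $y-s\ang{\nu,v_j}$ with $0\leq s<d$. In both cases $\varphi$ decreases from $1$ to $0$ over a bounded interval. So the expected coefficient of $g$ at $p$ is $\psi(\ang{\nu,p}-n)$, where
\[
\psi(y)=\sum_q\mu_q\bigl(\varphi(y)-\varphi(y-\ang{\nu,q})\bigr).
\]
This function has bounded support, and $\int\psi=-\sum_q\mu_q\ang{\nu,q}=0$.

For the coset $(a,b)+Q\ZZ^2$, the expected contribution of column $a+Qm$ is $\Psi(Q\nu_1m+\nu_1a+\nu_2b-n)$, where $\Psi(y)=\sum_{l\in\ZZ}\psi(y+Q\nu_2l)$. The function $\Psi$ is Riemann integrable, with period $Q|\nu_2|$ and mean zero, and $\nu_1/\nu_2$ is irrational. By Theorem~\ref{thm:weyl}, each coset sum in the statement has expectation $o(L)$.

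Each such sum depends on $O(L)$ random choices. One choice changes it by $O(1)$, since no cap line is parallel to $I$. By Theorem~\ref{thm:mcd}, a deviation of $L^{0.9}$ has probability $\exp(-\Omega(L^{0.8}))=o(1/n)$. There are $O(n)$ sums to consider.
\end{proof}

From now on we fix an outcome $P$ satisfying Lemmas~\ref{lem:translates} and~\ref{lem:cancel}.

\section{Tile divisibility} \label{sec:div}

Here we carry out Steps 2 and 3.

\subsection{A real solution in the interior}

\begin{lem} \label{lem:real}
There are lattice points $z_1,\ldots,z_T$ and polynomials $f_1,\ldots,f_T$ with the following properties.
\begin{enumerate}
\item $P\equiv\sum_tf_t\pmod\Pi$.
\item Each $f_t$ lies within distance $O(L)$ of $z_t$, has size $O(L)$, and has coset sums $o(L)$.
\item $\norm{z_t}\leq(1-\Omega(1))n$ and $|z_{t+1}-z_t|=O(L)$.
\item A strip of width $w\geq L$ parallel to some $v_i$ contains $z_t$ for $O(w/L)$ values of $t$.
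\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be an arc with normal $\nu$. For each $j$ such that $I$ contains no $j$-tip, choose $u\in\{v_j,-v_j\}$ with $\ang{\nu,u}<0$, and let $U_I$ be the set of chosen vectors. Each of them has negative inner product with the normal of every side that meets $I$. So for a small constant $\varepsilon>0$, the segment $I+\varepsilon\sum_{u\in U}u$ lies in the interior of $K$ for every non-empty $U\subseteq U_I$. Take a multiple $m=\varepsilon n+O(1)$ of $d$ and put
\[
f=g-\sum_Ig_I\prod_{u\in U_I}(1-x^{mu}).
\]

We have $D_j\mid1-x^{\pm mv_j}$, so the summand for an arc which is not a cap arc is divisible by $\Pi$. The two cap arcs $I,I'$ at a $j$-tip have $U_I=U_{I'}$, and their common product is divisible by $\Pi/D_j$. Moreover, $g_I+g_{I'}$ is the restriction of $P-\mu P$ to a set of cap $j$-lines, so it is divisible by $D_j$ by \eqref{eq:div}. Hence $f\equiv g\equiv P\pmod\Pi$.

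On expanding the products, $g$ cancels. So $f$ is a signed sum of $O(1)$ translates of the $g_I$, each within distance $O(1)$ of one of the interior segments above, scaled by $n$. Join these segments into one fixed polygonal path in the interior of $K$, with no piece parallel to any $v_i$. Scale the path by $n$, walk along it, and after every distance $L$ record a nearest lattice point. These points $z_1,\ldots,z_T$ satisfy (3) and (4).

Cut each translate of each $g_I$ into pieces of $L$ columns, give each piece to a nearest $z_t$, and let $f_t$ be the signed sum of the $O(1)$ pieces given to $z_t$. Then (1) holds, and (2) follows from Lemma~\ref{lem:cancel}.
\end{proof}

Fix a constant $\kappa<1$ such that $\kappa nK$ contains all points within distance $\sqrt n$ of the $z_t$. We call $\kappa nK$ the \emph{core}. Points within distance $o(n)$ of the core are deep.

\subsection{Rounding}

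Put $X=x_1^Q-1$ and $Y=x_2^Q-1$, and let $J$ be the ideal generated by the $X^aY^b$ with $a+b=k-1$. For any $z\in\ZZ^2$, the polynomials
\[
x^pX^aY^b\qquad\bigl(p\in z+\{0,\ldots,Q-1\}^2,\ a,b\geq0,\ a+b<k-1\bigr)
\]
form a basis of the polynomials modulo $J$. Indeed, the monomial $x^{p+Q(m_1,m_2)}=x^p(1+X)^{m_1}(1+Y)^{m_2}$ has coordinates $\binom{m_1}{a}\binom{m_2}{b}$, for all $m_1,m_2\in\ZZ$. In particular, integer polynomials have integer coordinates, and the coordinates with $a=b=0$ are the coset sums.

Let $\{f\}_z$ be the combination of these basis polynomials whose coefficients are the fractional parts of the coordinates of $f$. It has size $O(1)$ and lies within distance $O(1)$ of $z$. Say that a polynomial is \emph{local at $z$} if it has size $\tO(1)$ and lies within distance $\tO(1)$ of $z$. The coordinates of such a polynomial are $\tO(1)$.

The next lemma says that only the coset sums are expensive to represent. Any other coordinate can be matched by a bounded number of well-spaced monomials.

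\begin{lem} \label{lem:round}
Let $f$ be local at $z$, with coset sums $o(L)$. Then there is an integer polynomial $A$, local at $z$, with $|A|=o(L)$ and $f\equiv A+\{f\}_z\pmod J$.
\end{lem}

\begin{proof}
The coordinates of $f-\{f\}_z$ are integers. We clear them in order of increasing $a+b$. If the current coordinate of $x^pX^aY^b$ is $m$, subtract
\[
\begin{cases}
mx^p&\text{if }a=b=0,\\
x^p(x_1^{Qm}-1)X^{a-1}Y^b&\text{if }a\geq1,\\
x^p(x_2^{Qm}-1)Y^{b-1}&\text{if }a=0\text{ and }b\geq1.
\end{cases}
\]
Modulo $J$, this is $mx^pX^aY^b$ plus an integer combination of basis polynomials with larger $a+b$. Its size is $o(L)$ in the first case and at most $2^k$ in the others. At each of the $O(1)$ steps we have $m=\tO(1)$, so the remainder stays local at $z$. Let $A$ be the sum of the subtracted polynomials.
\end{proof}

\begin{lem} \label{lem:integer}
There are a multiset $A$ and integer polynomials $F_1,\ldots,F_k$ such that the following hold for each $i$.
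\begin{enumerate}
\item $P\equiv A+(\Pi/D_i)F_i\pmod{D_i}$.
\item $A$ lies in the core, and has $o(R)$ points in each strip of width $R$ parallel to $v_i$.
\item $F_i$ lies on $i$-lines that meet the core. Both $A$ and $F_i$ have size $\tO(1)$ on each $i$-line.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P-\sum_tf_t=\Pi U$ and put $c_0=\Pi\{U\}_{z_1}$. Then $c_0+\sum_tf_t=P-\Pi(U-\{U\}_{z_1})$ is congruent modulo $J$ to an integer polynomial. For $t=1,\ldots,T$ in turn, put $c_t=\{c_{t-1}+f_t\}_{z_t}$ and use Lemma~\ref{lem:round} to write
\[
c_{t-1}+f_t=A_t+c_t+e_t.
\]
Here $A_t$ is an integer polynomial of size $o(L)$, we have $e_t\in J$, and both are local at $z_t$. The bounds are uniform in $t$, since $c_{t-1}$ always has size $O(1)$ and lies within distance $O(L)$ of $z_t$.

Summing over $t$ shows that $c_T$ is congruent modulo $J$ to an integer polynomial. Its coordinates lie in $[0,1)$, so $c_T=0$. With $A=\sum_tA_t$, we obtain
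\[
P\equiv A+\sum_te_t\pmod\Pi.
\]
Replace each negative monomial $-x^p$ of $A$ by $x^p(\Pi-1)$. This keeps the congruence and makes $A$ a multiset. The assertions about $A$ now follow from Lemma~\ref{lem:real}(4). In particular, a strip of width $R$ contains $O(R/L)\cdot o(L)=o(R)$ of its points.

Fix $i$, and use the variables $\xi=x^{v_i}$ and $y=x^{w_i}$. Modulo $D_i$, each polynomial $f$ has a unique representative $\overline f$ involving only the powers $\xi^0,\ldots,\xi^{d-2}$ of $\xi$. It has size at most $d|f|$, it uses no new $i$-lines, and it has integer coefficients if $f$ does. Since $\xi^Q\equiv1$, both $X$ and $Y$ are congruent to multiples of $y^Q-1$. Therefore
\[
\overline{e_t}=(y^Q-1)^{k-1}E_t
\]
for some polynomial $E_t$. Dividing by $y^Q-1$ amounts to taking partial sums of coefficients, so $E_t$ has size $\tO(1)$ and lies on $i$-lines within distance $\tO(1)$ of $z_t$. Thus $E=\sum_tE_t$ has size $\tO(1)$ on each $i$-line. It has integer coefficients, again by taking partial sums, since $(y^Q-1)^{k-1}E=\overline{P-A}$.

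Finally, for $j\neq i$ write $v_j=av_i+bw_i$. Then $db\mid Q$, so modulo $D_i$ we have $y^Q-1\equiv x^{(Q/b)v_j}-1$, which is $D_j$ times an integer polynomial. Multiplying over $j\neq i$ gives $(y^Q-1)^{k-1}\equiv(\Pi/D_i)U_i$ for a fixed integer polynomial $U_i$. Take $F_i=U_iE$.
\end{proof}

\section{Sorting} \label{sec:sort}

We turn to Step 4. Let $\ell$ be a deep $i$-line, and let $\theta$ be the residue of the first point of the interval $P\cap\ell$. Call a sequence of points of $\ell$ \emph{cyclic} if its residues are $\theta,\theta+1,\theta+2,\ldots$ and its length is congruent to $|P\cap\ell|$ modulo $d$. Deleting an increasing cyclic sequence of points from $P\cap\ell$ leaves intervals of lengths divisible by $d$, and hence a set tileable by $D_i$.

Partition every line into \emph{windows} of $dR$ consecutive points. We will construct a multiset of points, called \emph{tokens}. For each token $a$ and each $i$, we will choose a window $W(a,i)$ of the $i$-line through $a$, called its \emph{target}. The \emph{route} of $(a,i)$ consists of the windows from the one containing $a$ to $W(a,i)$.

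\begin{lem} \label{lem:sort}
Tokens and targets can be chosen with the following properties.
\begin{enumerate}
\item The tokens on a deep $i$-line $\ell$ have distinct targets on $\ell$. Listed in the order of these targets, they form a cyclic sequence.
\item If moreover $d$ divides $|P\cap\ell|$, then each maximal run of consecutive targets on $\ell$ has a multiple of $d$ windows.
\item All routes lie within distance $o(n)$ of the core, and each disc of radius $R$ meets $o(R)$ routes.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Sites.} For $b\in\ZZ$, the \emph{bundle} $(i,b)$ consists of the $i$-lines with index in $[bM,(b+1)M)$. To each bundle passing within distance $M$ of the core, we assign a point on one of its lines, called its \emph{site}. Fix a linear form $\lambda$ that vanishes at none of $v_1,\ldots,v_k$. Starting near the core, walk $O(S^2)=o(n)$ steps along a line of the bundle, to a point where $\lambda$ is within $O(1)$ of $(kb+i)S+kS^2\ZZ$. This point is the site.

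The sites of distinct bundles $(i,b)$ and $(i',b')$ are $\Omega(S)$ apart. Indeed, their values of $\lambda$ differ by at least $S-O(1)$ unless $kb+i\equiv kb'+i'\pmod{kS}$, and in that case $i=i'$ and $|b-b'|\geq S$.

\emph{Tokens.} Take $A$ and the $F_i$ from Lemma~\ref{lem:integer}. In the part of $F_i$ on the bundle $(i,b)$, slide each monomial by a multiple of $dv_i$ to within distance $O(M)$ of the site. Then replace each negative monomial $-x^p$ by $x^p(D_i-1)$. Neither operation changes anything modulo $D_i$. Multiply the result by $\Pi/D_i$ to obtain a multiset $G_{i,b}$. It has $\tO(M)$ points, all within distance $O(M)$ of the site. Only $\tO(1)$ of them lie outside the bundle, and these are within distance $O(1)$ of it. The tokens are the elements of
\[
G=A+\sum_{i,b}G_{i,b}.
\]
As $D_i\mid G_{j,b}$ for $j\neq i$, we have $G\equiv P\pmod{D_i}$ for every $i$.

\emph{Targets.} Divide the tokens on a deep $i$-line $\ell$ into groups. Those from any one $G_{j,b}$ with $j\neq i$ form a group, which we attach to the site of $(j,b)$. All the others form the \emph{main group}. If this is non-empty, then the bundle of $\ell$ has a site, and we attach it there. Each group has $\tO(M)$ tokens, and different groups on $\ell$ are attached to different sites. Give each group a run of consecutive windows of $\ell$, one per token, starting at the window nearest to its site. The run lies within distance $\tO(MR)=o(S)$ of the site, so the runs are disjoint.

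By \eqref{eq:div}, each group other than the main one contains all residues equally often. It can therefore be listed with consecutive residues, starting from any residue we like. Also by \eqref{eq:div}, the residue counts of the main group differ from those of the interval $P\cap\ell$ by a constant. So its size is congruent to $|P\cap\ell|$ modulo $d$, and it can be listed with residues $\theta,\theta+1,\ldots$. Taking the groups in their order along $\ell$, we can thus match tokens to windows so that (1) holds. If $d$ divides $|P\cap\ell|$, then it divides the size of every group, which gives (2).

\emph{Routes.} Tokens and targets lie within distance $o(n)$ of the core, and by convexity so do routes. Fix a disc of radius $R$. If the route of $(a,i)$ meets it, then $a$ lies in a given strip of width $2R$ parallel to $v_i$. This strip contains $o(R)$ tokens of $A$. It also contains only $\tO(R/M)=o(R)$ tokens that belong to some $G_{i,b}$ but lie outside the bundle $(i,b)$. Every other route belongs to a token of some $G_{j,b}$ and stays within distance $o(S)$ of the site of $(j,b)$. At most one site is this close to the disc, and it accounts for $\tO(M)=o(R)$ routes.
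\end{proof}

\section{From tokens to holes} \label{sec:holes}

It remains to carry out Step 5. Both of our gadgets come from the following lemma.

\begin{lem}[Grids] \label{lem:grid}
Let $a$ be a lattice point within distance $o(n)$ of the core, let $\cF$ be a set of $o(R)$ lines, and let $1\leq m<d$. For each $i\in[k]$ and $s\in[m]$, prescribe a residue and a window on the $i$-line through $a$, within distance $O(R)$ of $a$. Then there are points $a+u_{i,s}$ in these windows, with these residues, such that the following holds. Put $u_{i,0}=0$ and
\[
a(\alpha)=a+\sum_iu_{i,\alpha_i}\qquad\text{for }\alpha\in\{0,\ldots,m\}^k.
\]
For each $j$, the points $a(\alpha)$ with $\alpha_j=0$ lie on distinct $j$-lines. Those with $\alpha\neq0$ are $j$-open, and their $j$-lines are not in $\cF$.
\end{lem}

We call the points $a(\alpha)$ a \emph{grid based at $a$}. The $j$-lines in the last sentence of the lemma are its \emph{new} lines.

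\begin{proof}
Choose the $u_{i,s}$ in lexicographic order of $(i,s)$. We maintain the conclusion for the points defined so far, with ``distinct'' strengthened to ``pairwise at least $C$ apart'', where $C$ is from Lemma~\ref{lem:translates}.

The choice of $u=u_{i,s}$ defines the points $a(\alpha)+u$ with $\alpha_i=\cdots=\alpha_k=0$. There is no condition on them for $j=i$. For $j\neq i$, the condition concerns $Z_j+u$, where $Z_j$ consists of those $a(\alpha)$ that also have $\alpha_j=0$. By induction, the $j$-lines through the points of $Z_j$ are at least $C$ apart.

The $R$ candidates for $u$ form a progression with difference $dv_i$, and all points involved are within distance $O(R)=o(n^{1/4})$ of $a$. By Lemma~\ref{lem:translates}, at least $\delta R$ candidates make every point of $Z_j+u$ $j$-open for all $j\neq i$. Only $O(|\cF|+1)=o(R)$ candidates put one of the resulting $j$-lines in $\cF$ or within distance $C$ of an earlier $j$-line of the grid. So a valid choice exists.
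\end{proof}

An \emph{$i$-packet} is an increasing sequence $p_0,\ldots,p_{d-1}$ on an $i$-line such that $p_0$ is $i$-open and $p_s$ has the residue of $p_0+sv_i$. Its \emph{span} is the interval from $p_0$ to $p_{d-1}$. Packets are the harmless holes mentioned in the overview.

\begin{lem} \label{lem:holes}
There is a finite multiset $H$ of deep points with the following property for each $i$. It can be partitioned into $i$-packets and, for each token $a$, one point of $W(a,i)$ with the residue of $a$. Moreover, the spans of these packets and the targets $W(a,i)$ are pairwise disjoint.
\end{lem}

\begin{proof}
We work with a collection of signed points, starting from the tokens, which are positive. The sets $\cF$ to be used in Lemma~\ref{lem:grid} are specified at the end.

\emph{Splitting a point.} Let $a$ be a positive point, with a nearby window $W_i$ on its $i$-line for each $i$. Take a grid based at $a$ with $m=1$, where $u_{i,1}\in d\ZZ v_i$ and $a+u_{i,1}\in W_i$. To \emph{split} $a$ is to replace it by the points $a(\alpha)$ with $\alpha\neq0$, taken positive if $\sum_i\alpha_i$ is odd and negative otherwise. In direction $i$, the effect is as follows. On the $i$-line through $a$, the point $a$ is replaced by the positive point $a+u_{i,1}$, which has the same residue. Each new $i$-line receives an \emph{$i$-couple}, by which we mean one positive and one negative point, both $i$-open.

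\emph{Following the routes.} Split each token $a$, using the windows that contain it. Call $a+u_{i,1}$ the \emph{traveller} of the route of $(a,i)$. For each $j\neq i$, it belongs to a $j$-couple.

As long as this traveller $b$ is not in its target, split it. Here we take $W_i$ to be the next window of the route, and for $j\neq i$ we take $W_j$ to be the window containing $b$. The point $b+u_{i,1}$ becomes the traveller. For $j\neq i$, the point $b+u_{j,1}$ is $j$-open because $b$ is. It takes the place of $b$ in its $j$-couple and is never split.

Once all travellers have arrived, our collection consists, for each $i$, of $i$-couples and one positive point with the correct residue in each $W(a,i)$. Each couple lies within distance $O(R)$ of the base of the grid that created it.

\emph{Removing the negative points.} Let $q$ be a negative point, and let $p_i$ be its partner in its $i$-couple. Take a grid based at $q$ with $m=d-1$, as follows. In direction $i$, use in order the first $d-1$ windows that come after both $q$ and $p_i$, and give $q+u_{i,s}$ the residue of $q+sv_i$. Replace $q$ by the points $q(\alpha)$ with $\alpha\neq0$, all positive. Then $p_i,q+u_{i,1},\ldots,q+u_{i,d-1}$ is an $i$-packet, and so are the $d$ points on each new $i$-line. Doing this for every negative point gives a multiset $H$ with the required partitions.

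\emph{Disjointness.} Each new line of each grid has given rise to exactly one packet, and these are all the packets. This packet lies within distance $C'R$ of the base of the grid, for a constant $C'$ that does not depend on our choices. When building a grid at $a$, let $\cF$ consist of
\begin{itemize}
\item the new lines of all earlier grids based within distance $2C'R$ of $a$, and
\item all lines that have a target within distance $C'R$ of $a$.
\end{itemize}
Then on each line the spans avoid one another and the targets. The targets are disjoint by Lemma~\ref{lem:sort}(1).

We must check the hypotheses of Lemma~\ref{lem:grid}. Each window of each route accounts for $O(1)$ grids, all based within distance $O(R)$ of it. By Lemma~\ref{lem:sort}(3), all bases are therefore within distance $o(n)$ of the core. By the same property, a disc of radius $O(R)$ meets $o(R)$ routes, each in $O(1)$ windows. Hence $|\cF|=o(R)$.
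\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$ from Lemma~\ref{lem:holes}. The disjointness for $i=1$ shows that $H$ has no repeated points. As its points are deep, $H$ is a proper subset of $P$. So $B=P\setminus H$ is finite and non-empty.

Let $\ell$ be an $i$-line. If $\ell$ is not deep, then it is a cap line and misses $H$, so $B\cap\ell=P\cap\ell$ is tileable by $D_i$.

Suppose that $\ell$ is deep. By Lemma~\ref{lem:sort}(1), the points of $H$ in the targets on $\ell$ form an increasing cyclic sequence. If $\ell$ also carries packets, then it has an $i$-open point. So $d$ divides $|P\cap\ell|$, and each packet has residues $\theta,\ldots,\theta+d-1$, where $\theta$ is the residue of the first point of $P\cap\ell$. By Lemma~\ref{lem:sort}(2) and the disjointness in Lemma~\ref{lem:holes}, each packet consists of consecutive points of $H\cap\ell$ and is preceded by a multiple of $d$ such points. Thus the whole of $H\cap\ell$, in increasing order, is cyclic, and $B\cap\ell$ is tileable by $D_i$.

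This holds for all $i$ and $\ell$, so $B$ is tileable by every $D_i$.
\end{proof}

\section{Concluding remarks}

Keevash and Lim~\cite[Section~8]{KL} conjecture that Theorem~\ref{thm:main} holds in every dimension. Our argument does not settle this, as it depends on the plane in two main ways.
\begin{itemize}
\item The cap lines of different directions meet the polygon in disjoint regions, so they can be tiled independently. In higher dimensions, the parts of the boundary grazed by two different directions intersect.
\item The $i$-lines form a one-parameter family, so the proof of Lemma~\ref{lem:integer} only has to divide polynomials in one variable.
\end{itemize}

\end{document}
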